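\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\BS}{\mathbb{S}^2}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Ef}{\mathfrak{E}}
\newcommand{\Ff}{\mathfrak{F}}
\newcommand{\dv}{\operatorname{div}_m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Entropy closures of the Doi--Onsager theory]
{Convergence of entropy closures of the Doi--Onsager theory, uniformly in the Deborah number}
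\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hierarchy of maximum entropy closures of the Doi--Onsager system for nematic liquid crystal flow. Its lowest member is the molecule-based $Q$-tensor system given by the Bingham closure. We first show that the closures approximate every smooth kinetic solution with spectral accuracy. We then prove that, for data near local equilibrium and as long as the Ericksen--Leslie solution stays smooth, the closure of order $N$ converges exponentially fast in $N$, uniformly as the Deborah number tends to zero. Every finite closure underestimates the rotational viscosity, and one extra dissipative term removes this error from the $Q$-tensor system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nematic liquid crystal flows like an ordinary liquid, although its rod-like molecules share a preferred direction \cite{DG}. Its motion is modelled on three levels. The Doi--Onsager theory follows the whole distribution of orientations, the $Q$-tensor theory keeps its second moment, and the Ericksen--Leslie theory keeps only the preferred direction. The passage from either of the first two levels to the third is a singular limit, which has been justified. The passage from the first to the second is a closure approximation. This paper is about the error made in that step.

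\medskip
{\bf Notations and conventions.}
The position is $x\in\T=(\mathbb R/2\pi\mathbb Z)^3$ and the orientation is $m\in\BS$. Distributions are even in $m$. We write $\mathbb Q$ for the symmetric traceless matrices, $mm=m\otimes m$, and
\[
\la\varphi\ra_f=\int_{\BS}\varphi f\,dm,\qquad Q[f]=\la mm-\tfrac13I\ra_f,\qquad V_A=Am-(m\cdot Am)m .
\]
The operators $\na_m,\dv,\Delta_m$ are those of the sphere. For a velocity $v$, the matrix $\kappa_v=(\pa_jv_i)$ has symmetric part $D_v$ and antisymmetric part $W_v$. We set $(\na\cdot\Theta)_i=\pa_j\Theta_{ij}$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$.

Let $\varphi_\ell$ be the spherical harmonic component of degree $\ell$ of $\varphi$. For $\sigma\ge0$ the space $G^k_\sigma$ has the norm
\[
\|\varphi\|_{G^k_\sigma}^2=\sum_{\ell\ge0}(1+\ell)^{2k}e^{2\sigma\ell}\|\varphi_\ell\|^2 ,
\]
so that $G^k_0=H^k(\BS)$. We abbreviate $H^s(\T;X)$ to $H^sX$. For $N\in\{2,4,\dots,\infty\}$, the space $\CP_N$ consists of the even functions of degree at most $N$, and $\Pi=\Pi_N$ is the orthogonal projection onto it.

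\subsection{The Doi--Onsager theory}
We use the Maier--Saupe potential with the distortional elasticity of Marrucci and Greco \cite{MG,FSL}. As in \cite{LWZ}, translational diffusion is omitted, and $\ve$ denotes both the Deborah number and the square of the interaction length. With $Q=Q[f]$ and $\int f\,dm=1$, the system reads
\begin{align}
&\pa_tf+v\cdot\na f+\dv(fV_{\kappa_v})=\dv(f\na_m\psi),\label{kin1}\\
&\psi=\ve^{-1}(\ln f-\alpha\,mm:Q)+mm:\CL Q,\label{kin2}\\
&\pa_tv+v\cdot\na v+\na p=\nu\Delta v+\beta\na\cdot\big\la\big(\tfrac12(mm:D_v)m+\na_m\psi\big)\otimes m\big\ra_f\nonumber\\
&\hspace{32mm}+\beta\na Q:\CL Q,\qquad\na\cdot v=0.\label{kin3}
\end{align}
Here $\nu,\beta>0$, and $\CL Q$ is the traceless part of $-L_1\Delta Q_{ij}-L_2(\pa_j\pa_kQ_{ik}+\pa_i\pa_kQ_{jk})$. We assume $L_1>0$ and $3L_1+4L_2>0$, so that the symbol of $\CL$ is positive definite on $\mathbb Q$.

We also assume that $\alpha$ exceeds the critical concentration $\alpha^*$. The stable nematic equilibria are then
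\[
f_n=Z^{-1}e^{\eta(m\cdot n)^2},\qquad Q[f_n]=S(nn-\tfrac13I),\qquad\eta=\alpha S,\qquad n\in\BS,
\]
where $S>0$ is the largest solution of this self-consistency relation.

\subsection{The $Q$-tensor theory and the higher closures}
The \emph{closure of order $N$} is the system obtained by requiring
\[
\ln f(t,x,\cdot)\in\CP_N
\]
and replacing \eqref{kin1} by its image under $\Pi_N$. Thus $f$ is the distribution of maximal entropy with the moments $\Pi_Nf$. This is Levermore's principle \cite{Lev} applied to the sphere. Since $\psi\in\CP_N$, every closure satisfies the energy law of the kinetic system:
\begin{multline*}
\frac d{dt}\int_{\T}\Big(\frac{|v|^2}{2\beta}+\frac1\ve\Big(\la\ln f\ra_f-\frac\alpha2|Q|^2\Big)+\frac12Q:\CL Q\Big)dx\\
=-\int_{\T}\Big(\frac\nu\beta|\na v|^2+\frac12\la(mm:D_v)^2\ra_f+\la|\na_m\psi|^2\ra_f\Big)dx .
\end{multline*}
The case $N=\infty$ is the kinetic system. The case $N=2$ is the Bingham closure \cite{CL,YJZ}. It gives the molecule-based $Q$-tensor system derived in \cite{HLWZZ} and analysed by Li, Wang and Zhang \cite{LWZ}, with $De=\ve$, $\nu=\gamma/Re$ and $\beta=(1-\gamma)/Re$ in their notation.

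By a \emph{solution} on $[0,T]$ we mean one with $f>0$ and, for a fixed integer $s\ge3$,
\[
\Pi f\in C_tH^sG^2_0\cap L^2_tH^sG^3_0,\quad Q\in C_tH^{s+1}\cap L^2_tH^{s+2},\quad v\in C_tH^s\cap L^2_tH^{s+1}.
\]
We compare two pairs by means of
\[
d\big((f,v),(\tilde f,\tilde v)\big)=\sup_{t\le T}\Big(\|f-\tilde f\|_{H^sG^2_0}+\|Q[f]-Q[\tilde f]\|_{H^{s+1}}+\|v-\tilde v\|_{H^s}\Big).
\]

\subsection{The Ericksen--Leslie theory}
For a director $n$ and a velocity $w$, put
\[
Q^0=Q[f_n],\qquad h=-2S(\CL Q^0)n,\qquad\mathring n=\pa_tn+w\cdot\na n-W_wn .
\]
Up to a multiple of $n$, the vector $h$ is the molecular field of the Oseen--Frank energy with $k_1=k_3=2(L_1+L_2)S^2$ and $k_2=2L_1S^2$. The Ericksen--Leslie system with rotational viscosity $\gamma_1$ is
\begin{align}
&\gamma_1\mathring n=(I-nn)(h+SD_wn),\label{EL1}\\
&\pa_tw+w\cdot\na w+\na p^0=\nu\Delta w+\beta\na\cdot\Theta^L+\beta\na Q^0:\CL Q^0,\qquad\na\cdot w=0,\label{EL2}\\
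&\Theta^L=\big\la\big(D_wm-\tfrac12(mm:D_w)m\big)\otimes m\big\ra_{f_n}-\tfrac{S+\gamma_1}2\,\mathring n\otimes n-\tfrac{S-\gamma_1}2\,n\otimes\mathring n .\label{EL3}
\end{align}
Evaluating the average turns \eqref{EL3} into the Leslie stress of \cite{LWZ}, with $\gamma_1$ left free. For the local well-posedness of such systems see \cite{WZZ2,WW}. The values of $\gamma_1$ that concern us are
\begin{equation}\label{gam}
\gamma_1^N=\max_{\varphi\in\CP_N\cap H^1}\Big\{4\eta\la(m\cdot n)(m\cdot\xi)\varphi\ra_{f_n}-\la|\na_m\varphi|^2\ra_{f_n}\Big\},
\end{equation}
where $\xi$ is any unit vector orthogonal to $n$. For $N=\infty$ the Euler--Lagrange equation of \eqref{gam} is the cell problem of Kuzuu and Doi \cite{KD}. For $N=2$ we get the value in \cite{LWZ}.

\subsection{Motivations and main results}
The small Deborah number limit was derived formally in \cite{KD,EZ}. It was justified by Wang, Zhang and Zhang \cite{WZZ1} for a nonlocal kinetic model, and in \cite{LWZ} for the Bingham closure. See \cite{WZZ4} for the Beris--Edwards model and \cite{LW} for weak solutions without flow. It is observed in \cite[Remark 1.1]{LWZ} that the kinetic and the closed model have different limits, because their values of $\gamma_1$ disagree.

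These results do not compare a closure with the kinetic system itself. Closures have been judged by computation \cite{CL,FCL} and by the structure they preserve \cite{YJZ,CXZ}. The absence of any error estimate for the Bingham closure was pointed out, for a related model, in \cite{GBJS}. For other equations, there are convergence rates for linear closures \cite{BBJ} and for regularized entropy closures of fixed order \cite{AFG}. The static approximation of a density by exponential families is treated in \cite{BS}.

We begin with a fixed Deborah number. Here the kinetic solution need not be close to equilibrium, so it may contain defects and interfaces.

\begin{theorem}\label{thm1}
Fix $\ve>0$. Let $(f,v)$ be a smooth solution of \eqref{kin1}--\eqref{kin3} on $[0,T]$ with $f>0$, and put
\[
e_N=\|(1-\Pi_N)\ln f\|_{C^{s+2}([0,T]\times\T;H^3(\BS))}.
\]
For all large $N$, the closure of order $N$ has a unique solution $(f^N,v^N)$ on $[0,T]$ with initial moments $\Pi_Nf(0)$ and initial velocity $v(0)$, and
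\[
d\big((f^N,v^N),(f,v)\big)\le Ce_N
\]
with $C$ independent of $N$. If $f(0)\in C^\infty(\T;G^2_\sigma)$ for some $\sigma>0$, then $e_N\le Ce^{-cN}$ with $c>0$.
\end{theorem}

The constants in this theorem depend on $\ve$. Our main result removes that dependence. Given a smooth solution $(n,w)$ of \eqref{EL1}--\eqref{EL3}, we consider the initial conditions
\begin{equation}\label{data}
\Pi_Nf(0)=\Pi_N\big(f_{n(0)}+\ve r_{\rm in}\big),\qquad v(0)=w(0),
\end{equation}
where $r_{\rm in}\in C^\infty(\T;G^2_\sigma)$ is even and has mean zero in $m$. The choice $r_{\rm in}=0$ is allowed, so the data need not be adapted to a Hilbert expansion.

\begin{theorem}\label{thm2}
Let $\sigma>0$, and let $(n,w)$ be a smooth solution of \eqref{EL1}--\eqref{EL3} on $[0,T]$ with $\gamma_1=\gamma_1^\infty$. There are $\ve_0,N_0,C>0$ such that, for $0<\ve\le\ve_0$ and $N_0\le N\le\infty$, the closure of order $N$ with data \eqref{data} has a unique solution $(f^{\ve,N},v^{\ve,N})$ on $[0,T]$. It satisfies
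\begin{equation}\label{main}
\sup_{0<\ve\le\ve_0}d\big((f^{\ve,N},v^{\ve,N}),(f^{\ve,\infty},v^{\ve,\infty})\big)\le Ce^{-\sigma N}
\end{equation}
and $d\big((f^{\ve,N},v^{\ve,N}),(f_n,w)\big)\le C(\sqrt\ve+e^{-\sigma N})$.
\end{theorem}

Hence the limits $N\to\infty$ and $\ve\to0$ commute. The order needed for a given accuracy is logarithmic in that accuracy and does not depend on the Deborah number. The next theorem identifies the error that is left when $\ve\to0$.

\begin{theorem}\label{thm3}
$(i)$ Fix $N\le\infty$, and let $(n,w)$ be a smooth solution of \eqref{EL1}--\eqref{EL3} on $[0,T]$ with $\gamma_1=\gamma_1^N$. For small $\ve$, the closure of order $N$ with data \eqref{data} has a unique solution on $[0,T]$, and its distance from $(f_n,w)$ is at most $C\sqrt\ve$.

$(ii)$ For every $\alpha>\alpha^*$,
\[
\frac{S^2}{\frac{2+S}3-\frac2\alpha}=\gamma_1^2<\gamma_1^4<\gamma_1^6<\dots<\gamma_1^\infty,\qquad\gamma_1^\infty-\gamma_1^N\le\frac{C^N}{N!}.
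\]

$(iii)$ There are data \eqref{data} and $c>0$ such that, for every finite $N$,
\[
\liminf_{\ve\to0}d\big((f^{\ve,N},v^{\ve,N}),(f^{\ve,\infty},v^{\ve,\infty})\big)\ge c(\gamma_1^\infty-\gamma_1^N)>0 .
\]
\end{theorem}

In particular every finite closure overestimates the flow alignment parameter $S/\gamma_1$. The sign in $(ii)$ also shows how to repair the $Q$-tensor system without enlarging it. Put
\[
\lambda=\frac{\gamma_1^\infty-\gamma_1^2}{2S^2}>0,\qquad\mathring Q=\pa_tQ+v\cdot\na Q-W_vQ+QW_v .
\]
The \emph{corrected $Q$-tensor system} is the closure of order $2$ with two changes. We replace $\psi$ by $\psi+\lambda\,mm:\mathring Q$, and we add $-\beta\lambda\na\cdot(\mathring QQ-Q\mathring Q)$ to the right side of \eqref{kin3}. The energy law is kept, with the extra dissipation $\lambda|\mathring Q|^2$, a term of the type used in \cite{QS}.

\begin{theorem}\label{thm4}
Under the assumptions of Theorem \ref{thm2} and for small $\ve$, the corrected $Q$-tensor system with data \eqref{data} has a unique solution on $[0,T]$. Its distance from the kinetic solution $(f^{\ve,\infty},v^{\ve,\infty})$ is at most $C\sqrt\ve$.
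\end{theorem}

\begin{remark}
Theorem \ref{thm3}$(i)$ is a version of \cite[Theorem 1.2]{LWZ} when $N=2$, and an analogue of \cite{WZZ1} when $N=\infty$. All our results concern smooth reference solutions. We do not obtain estimates uniform in $\ve$ in the presence of defects, or after the first singular time of the Ericksen--Leslie system.
\end{remark}

The main difficulty is that the closure error $e^{-\sigma N}$ need not be small compared with any power of $\ve$. It therefore cannot be treated as the remainder of a Hilbert expansion, where quadratic terms carry a factor $1/\ve$. We use coordinates which follow the manifold of equilibria exactly, and in which no nonlinear term is singular. We then prove a maximal regularity estimate that is uniform in $\ve$ and $N$. Its basic energy, and the idea of absorbing the time derivative of the singular part by the dissipation, come from \cite{WZZ1,WZZ4,LWZ}. One contraction argument then gives all four theorems.

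Section 2 treats the closure map and the critical points, and Section 3 the linearized operators. The uniform linear estimate is proved in Section 4 and the theorems in Section 5.

\section{The closure map and the critical points}

From now on $G^k$ means $G^k_0$ if $N<\infty$, and $G^k_\sigma$ with a fixed $\sigma\ge0$ if $N=\infty$. Constants are independent of $N$ unless we say otherwise.

\subsection{The closure map}
For $g>0$ let $T_g\varphi=\Pi(g\varphi)$, acting on $\CP_N$.

\begin{lemma}\label{lem:clos}
Let $N<\infty$, $\ln g\in\CP_N$ and $\|\ln g\|_{C^2}\le A$. Then $T_g^{-1}$ is bounded on $\CP_N\cap H^k$ for $k=0,1,2$. For each $M\in\CP_N$ in an $H^2$-ball around $\Pi g$, there is a unique $\Phi(M)>0$ with
\[
\ln\Phi(M)\in\CP_N,\qquad\Pi\Phi(M)=M .
\]
The map $\Phi$ is smooth from this ball to $H^2$, and $\Phi'(\Pi g)=gT_g^{-1}$. The radius of the ball and the bounds for $T_g^{-1}$ and for each derivative of $\Phi$ depend only on $A$.
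\end{lemma}

\begin{proof}
On $L^2$ we have $T_g\ge\min g$. The rotation fields $R_i=(m\times\na_m)_i$ commute with $\Pi$, so
\[
T_gR_i\varphi=R_iT_g\varphi-\Pi\big((R_ig)\varphi\big).
\]
Using this identity once and twice bounds $T_g^{-1}$ on $H^1$ and on $H^2$. Since $H^2(\BS)$ is an algebra, the derivatives of $b\mapsto\Pi e^b$ are bounded on bounded sets, uniformly in $N$. The first derivative at $\ln g$ is $T_g$, so the inverse function theorem applies with uniform constants. Finally, if $b,b'\in\CP_N$ and $\Pi e^b=\Pi e^{b'}$, then $(e^b-e^{b'},b-b')=0$, and hence $b=b'$.
\end{proof}

For $N=\infty$ we let $\Phi$ be the identity, and $T_g^{-1}$ is multiplication by $1/g$. We now write the closure in terms of $M=\Pi f$, with $f=\Phi(M)$ and $Q=Q[M]$. Define
\begin{gather*}
\CJ_fA=\Pi\dv(fV_A),\qquad\CS_f(A,B)=\big\la\big(\tfrac12(mm:A)m+2V_B\big)\otimes m\big\ra_f,\\
\CA(M)=-\Delta_mM+2\alpha\CJ_fQ,\qquad\Sigma(M)=3Q-2\alpha\la V_Q\otimes m\ra_f .
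\end{gather*}
We have $\na_m(mm:A)=2V_A$ for symmetric $A$, and $\int\na_mf\otimes m\,dm=3Q$. So the closure of order $N$ is
\begin{equation}\label{mom}
\begin{aligned}
&\pa_tM+v\cdot\na M+\ve^{-1}\CA(M)+\CJ_f(\kappa_v-2\CL Q)=0,\\
&\pa_tv+v\cdot\na v+\na p=\nu\Delta v+\beta\na\cdot\big(\ve^{-1}\Sigma(M)+\CS_f(\kappa_v,\CL Q)\big)+\beta\na Q:\CL Q ,
\end{aligned}
\end{equation}
with $\na\cdot v=0$. The map $\CA+\Delta_m$ is smooth from $G^2$ to $G^1$. With $\mu=\ln f-\alpha\,mm:Q$ we also have
\begin{equation}\label{Amu}
\CA(M)=-\Pi\dv(f\na_m\mu),\qquad\Sigma(M)=\la\na_m\mu\otimes m\ra_f .
\end{equation}

\subsection{The critical points}
If $f=f_n$, then $\mu$ is constant. Therefore $\CA(\Pi f_n)=0$ and $\Sigma(\Pi f_n)=0$ for every $N$.

For a probability density $g$, define the covariance operator $\CC$ on $\mathbb Q$ by
\[
a:\CC b=\la(mm:a)(mm:b)\ra_g-\la mm:a\ra_g\la mm:b\ra_g .
\]
It is positive definite. We use the following stability property of the nematic state.

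\begin{proposition}[{\cite[Proposition 4.2]{LWZ}}]\label{prop:H}
Let $g=f_n$. The operator $\CC^{-1}-\alpha$ vanishes on $\{n\otimes\xi+\xi\otimes n:\xi\perp n\}$. It is positive definite on the orthogonal complement $\{a\in\mathbb Q:an\parallel n\}$.
\end{proposition}

\section{Some linearized operators}

\subsection{The linearized relaxation}
Let $Y\in\CP_N$ have mean zero. We work in one of two settings. In both, $g(t,x,\cdot)$ is a smooth family of probability densities with $\ln g\in\CP_N$.

\smallskip
{\bf (A)} Here $g=f_{n(t,x)}$ and $0<\ve\le1$. We set
\begin{gather*}
HY=T_g^{-1}Y-\alpha\,mm:Q[Y],\qquad\theta(Y)=S^{-1}(I-nn)Q[Y]n,\\
\Gamma\xi=\Pi\big(2\eta(m\cdot n)(m\cdot\xi)g\big)\quad(\xi\perp n),\qquad\Gamma n=0 .
\end{gather*}
Constants are independent of $\ve$.

{\bf (B)} Here $g$ is arbitrary and $\ve>0$ is fixed. We set $H=T_g^{-1}$, $\theta=0$ and $\Gamma=0$. Constants may depend on $\ve$, and $\sigma=0$.

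\smallskip
In both settings we subtract from $HY$ its mean, and we put
\begin{gather*}
P=\Gamma\theta(\cdot),\qquad Y^\perp=Y-PY,\\
K\varphi=-\Pi\dv(g\na_m\varphi),\qquad\Sigma_1Y=\la\na_mHY\otimes m\ra_g .
\end{gather*}
In setting (A), $\Gamma\xi$ is the derivative of $\Pi f_n$ in the direction $\xi\perp n$. Hence $Q[\Gamma\xi]=S(n\otimes\xi+\xi\otimes n)$ and $\theta(\Gamma\xi)=\xi$, so $P$ is a projection. Moreover, \eqref{Amu} gives
\begin{equation}\label{lin}
\CA'(\Pi g)=KH,\qquad\Sigma'(\Pi g)=\Sigma_1 .
\end{equation}

\begin{lemma}\label{lem:op}
In both settings the following hold, and all the operators are bounded together with their derivatives in $(t,x)$.

$(i)$ $H$ is symmetric on $L^2$, $HP=0$, and $(HY,Y)\ge c\|Y^\perp\|^2$.

$(ii)$ $KH=-\Delta_m+B$, where $B$ is bounded from $G^2$ to $G^1$.

$(iii)$ Let $\CH=\CC^{-1}-\alpha$ in setting {\rm(A)} and $\CH=\CC^{-1}$ in setting {\rm(B)}. There is a linear map $\Lambda$ from $\mathbb Q$ to the mean-zero elements of $\CP_N$ such that
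\[
Q[\Lambda a]=a,\qquad(HY,\Lambda a)=\CH Q[Y]:a .
\]
\end{lemma}

\begin{proof}
Put $\varphi_a=(mm-\la mm\ra_g):\CC^{-1}a$ and $\Lambda a=T_g\varphi_a$. Then $Q[\Lambda a]=a$ and $(T_g^{-1}Y,\Lambda a)=(Y,\varphi_a)=Q[Y]:\CC^{-1}a$. This proves $(iii)$.

We have $(T_g^{-1}Y,Y)\ge\|Y\|^2/\max g$, which gives $(i)$ in setting (B). In setting (A),
\[
T_g^{-1}\Gamma\xi=2\eta(m\cdot n)(m\cdot\xi)=\alpha\,mm:Q[\Gamma\xi],
\]
so $HP=0$. We may therefore assume $Y=Y^\perp$, which means that $q=Q[Y]$ satisfies $qn\parallel n$. Then
\[
(T_g^{-1}Y,Y)\ge2(Y,\varphi_q)-\la\varphi_q^2\ra_g=q:\CC^{-1}q ,
\]
and Proposition \ref{prop:H} gives $(HY,Y)\ge c|q|^2$. Combining this with $(HY,Y)\ge\|Y\|^2/\max g-\alpha|q|^2$ proves $(i)$.

For $(ii)$ let $\varphi=T_g^{-1}Y$. Since $g\na_m\varphi=\na_m(g\varphi)-\varphi\na_mg$, we get $K\varphi=-\Delta_mY+\Pi\dv(\varphi\na_mg)$. Now use Lemmas \ref{lem:clos} and \ref{lem:alg}.
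\end{proof}

\subsection{The rotational viscosity}
Let $g=f_n$. For $\xi\perp n$, let $\chi_\xi=\chi_\xi^N\in\CP_N$ be the mean-zero solution of $K\chi_\xi=\Gamma\xi$. For $|\xi|=1$ it is the maximizer in \eqref{gam}. By symmetry about $n$,
\begin{equation}\label{chi1}
(\chi_\xi,\Gamma\xi')=\gamma_1^N\,\xi\cdot\xi' .
\end{equation}
For symmetric $D$ and antisymmetric $W$ we have
\begin{equation}\label{JDW}
\CJ_gD=-K(\tfrac12mm:D),\qquad\CJ_gW=-\Gamma(Wn).
\end{equation}
Pairing these with $\chi_\xi$ gives $\la\na_m\chi_\xi\cdot V_{D+W}\ra_g=S\xi\cdot Dn+\gamma_1^N\xi\cdot Wn$, that is,
\begin{equation}\label{chi2}
\la\na_m\chi_\xi\otimes m\ra_g=\tfrac{S+\gamma_1^N}2\,\xi\otimes n+\tfrac{S-\gamma_1^N}2\,n\otimes\xi .
\end{equation}

\begin{proposition}\label{prop:gam}
The function $\chi^\infty_\xi$ lies in $G^k_\sigma$ for all $k$ and $\sigma$, and Theorem \ref{thm3}$(ii)$ holds.
\end{proposition}

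\begin{proof}
Let $|\xi|=1$ and define
\[
\mathcal R\chi=\Delta_m\chi+2\eta(m\cdot n)\,n\cdot\na_m\chi+2\eta(m\cdot n)(m\cdot\xi).
\]
The equation for $\chi^N_\xi$ says that $\la\varphi\,\mathcal R\chi^N_\xi\ra_g=0$ for all $\varphi\in\CP_N$.

The first order term of $\mathcal R$ changes the degree by at most two. Let $A_\ell=\sup_{k\ge\ell}\|(\chi_\xi^\infty)_k\|$. The equation $\mathcal R\chi^\infty_\xi=0$ gives $A_\ell\le C\ell^{-1}A_{\ell-2}$ for even $\ell\ge4$. Hence $A_\ell\le C^\ell/(\ell/2)!$, which proves the first assertion. Taking $\varphi=\Pi_N\chi^\infty_\xi$ in \eqref{gam}, we obtain
\[
0\le\gamma_1^\infty-\gamma_1^N\le\la|\na_m(1-\Pi_N)\chi_\xi^\infty|^2\ra_g\le C^N/N!\,.
\]

Clearly $\gamma_1^N\le\gamma_1^{N+2}$. If equality holds, then $\chi=\chi^N_\xi$ is also the maximizer of order $N+2$. So $\mathcal R\chi\in\CP_{N+2}$ is orthogonal to $\CP_{N+2}$ with weight $g$, and $\mathcal R\chi=0$. In particular $\chi\ne0$. Let $\ell\ge2$ be its top degree, and regard $\chi_\ell$ as a homogeneous harmonic polynomial. On the sphere,
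\[
n\cdot\na_m\chi_\ell=\pa_n\chi_\ell-\ell(m\cdot n)\chi_\ell .
\]
Thus the component of degree $\ell+2$ of $\mathcal R\chi$ is that of $-2\eta\ell(m\cdot n)^2\chi_\ell$. It vanishes only if $|m|^2$ divides $(m\cdot n)^2\chi_\ell$. But $|m|^2$ is irreducible, and it divides neither $m\cdot n$ nor a nonzero harmonic polynomial. This contradiction proves the strict inequalities.

For $N=2$, symmetry makes the maximizer a multiple of $\varphi=(m\cdot n)(m\cdot\xi)$. The formula for $Q[\Gamma\xi]$ gives $\la\varphi^2\ra_g=S/2\eta=1/2\alpha$. Therefore
\[
\la|\na_m\varphi|^2\ra_g=\la(m\cdot n)^2+(m\cdot\xi)^2-4\varphi^2\ra_g=\tfrac{2+S}3-\tfrac2\alpha ,
\]
and the value of $\gamma_1^2$ follows.
\end{proof}

\section{Uniform estimates for the linearized system}

Let $v$ be a given divergence free field. In setting (A) or (B) we consider the following system for $U=(Y,u)$, where $q=Q[Y]$ and $\na\cdot u=0$:
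\begin{equation}\label{L}
\begin{aligned}
&\pa_tY+v\cdot\na Y+\ve^{-1}KHY+\CJ_g(\kappa_u-2\CL q)=F,\\
&\pa_tu+\na p=\nu\Delta u+\beta\na\cdot\big(\ve^{-1}\Sigma_1Y+\CS_g(\kappa_u,\CL q)\big)+F' .
\end{aligned}
\end{equation}
Both $Y$ and $F$ take values in the mean-zero elements of $\CP_N$. We introduce
\begin{align*}
\Ef_j&=\|u\|_{H^j}^2+\|q\|_{H^{j+1}}^2+\ve^{-1}\|Y^\perp\|_{H^jG^2}^2,\\
\Ff_j&=\|u\|_{H^{j+1}}^2+\|q\|_{H^{j+2}}^2+\|\pa_tq\|_{H^j}^2+\ve^{-2}\|Y^\perp\|_{H^jG^3}^2,\\
X_j(U;t)^2&=\sup_{\tau\le t}\Ef_j+\int_0^t\Ff_j\,d\tau,\qquad|F,F'|_j^2=\|F\|^2_{H^jG^1}+\|F'\|^2_{H^{j-1}} .
\end{align*}
Since $|\theta(Y)|\le C|q|$, we have $\|Y\|^2_{H^jG^2}\le C\Ef_j$.

\begin{proposition}\label{prop:lin}
Let $0\le j\le s$ and $\|v\|_{L^\infty_tH^s}\le A$. Suppose that $\Ef_j(0)<\infty$ and $|F,F'|_j\in L^2(0,T)$. Then \eqref{L} has a unique solution that is continuous in the norm $\Ef_j^{1/2}$ and satisfies
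\[
X_j(U;t)^2\le C\Big(\Ef_j(0)+\int_0^t|F,F'|_j^2\,d\tau\Big),\qquad t\le T .
\]
The constant depends on $A$, $T$, $s$, $\sigma$ and the bounds for $g$. It does not depend on $N$, nor on $\ve$ in setting {\rm(A)}.
\end{proposition}

\begin{proof}
We first discuss existence for fixed $\ve$ and $N$. Apply $Q[\cdot]$ to the first equation and regard $Q[KHY]$ and $\Sigma_1Y$ as given. We obtain a linear parabolic system for $(q,u)$. When it is tested with $(\CL q+q,u/\beta)$, the principal coupling terms cancel as in Step 2 below, and the resulting form is coercive on $H^2\times H^1$ modulo $H^1\times L^2$. So it is solved by the variational method, and higher regularity follows by difference quotients. The components of $Y$ of degree at least $4$ satisfy an equation with principal part $\pa_t+v\cdot\na-\ve^{-1}\Delta_m$, which is solved along the flow of $v$. By Lemma \ref{lem:op}$(ii)$, the terms regarded as given are bounded in the norm $|\cdot|_j$ by $C_\ve\|Y\|_{H^jG^2}$. Hence Picard iteration between the two problems converges on time intervals of a fixed length. The energy identities below are justified for this solution by mollification in $x$, because $v$ is Lipschitz.

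The uniform estimate is proved in four steps. Put
\begin{gather*}
\Psi=\ve^{-1}HY+mm:\CL q,\qquad\mathfrak d=\|\na_m\Psi\|^2+\|\na u\|^2,\\
\mathfrak e=\ve^{-1}(HY,Y)+(q,\CL q)+\|q\|^2+\beta^{-1}\|u\|^2 .
\end{gather*}
By Lemma \ref{lem:op}$(i)$, $\mathfrak e$ is equivalent to $\|u\|^2+\|q\|_{H^1}^2+\ve^{-1}\|Y^\perp\|^2$.

\smallskip
{\bf Step 1. The elliptic estimate.}
We claim that
\begin{equation}\label{ell}
\|q\|_{H^2}+\ve^{-1}\|Y^\perp\|\le C(\mathfrak d+\mathfrak e)^{1/2}.
\end{equation}
Pair $\Psi$ with $\Lambda a$. By Lemma \ref{lem:op}$(iii)$ and the Poincar\'e inequality on $\BS$, the field $\omega=\ve^{-1}\CH q+\CL q$ satisfies $\|\omega\|\le C\mathfrak d^{1/2}$. The matrix $\CH$ is nonnegative and has constant rank. So $E=\CH^{1/2}$ is smooth in $x$ and $|Eq|\le C|\CH q|$. Therefore
\[
(\CH q,-\Delta q)=\|\na(Eq)\|^2+(Eq,[\Delta,E]q)\ge-C\|\CH q\|\|q\|_{H^1}.
\]
Test $\omega$ with $-\Delta q$ and use $\ve^{-1}\|\CH q\|\le\|\omega\|+C\|\na^2q\|$. This gives
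\[
c\|\na^2q\|^2\le\|\omega\|\|\Delta q\|+C\big(\|\omega\|+\|\na^2q\|\big)\|q\|_{H^1},
\]
and the bound for $q$ follows. The definition of $\Psi$ now bounds $\ve^{-1}\|HY\|$, and Lemma \ref{lem:op}$(i)$ gives $\|Y^\perp\|\le C\|HY\|$. This proves \eqref{ell}.

\smallskip
{\bf Step 2. $L^2$-estimate.}
The first equation of \eqref{L} is
\[
\pa_tY+v\cdot\na Y+K\Psi+\CJ_g\kappa_u=F,
\]
and the stress in the second is $\la(\frac12(mm:D_u)m+\na_m\Psi)\otimes m\ra_g$. Taking the second moment of the first equation, we get
\begin{equation}\label{qt}
\|\pa_tq+v\cdot\na q\|\le C\big(\mathfrak d^{1/2}+\|F\|\big).
\end{equation}
Now test the two equations with $\Psi$ and $u/\beta$. The two terms containing $\la\na_m\Psi\cdot V_{\kappa_u}\ra_g$ cancel, and $\frac12\la(mm:D_u)^2\ra_g$ has a favourable sign. With $\dot H=(\pa_t+v\cdot\na)H$ and \eqref{qt}, we find
\begin{multline*}
\frac12\frac{d\mathfrak e}{dt}+c\,\mathfrak d\le\frac1{2\ve}(\dot HY,Y)-(v\cdot\na q,\CL q)\\
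+C\|q\|\mathfrak d^{1/2}+C|F,F'|_0(\mathfrak d+\mathfrak e)^{1/2}.
\end{multline*}
Differentiating $HP=0$ gives $\dot HP=-H\dot P$. Hence $(\dot HPY,PY)=-(\dot PY,HPY)=0$, and so
\[
|(\dot HY,Y)|\le C\|Y^\perp\|\|Y\| .
\]
By \eqref{ell}, the first two terms on the right are therefore bounded by $C(\mathfrak d+\mathfrak e)^{1/2}\mathfrak e^{1/2}$. Gronwall's inequality, \eqref{ell} and \eqref{qt} now give the case $j=0$ of the proposition, with $L^2(\BS)$ in place of $G^2$ and $G^3$ on the left side.

\smallskip
{\bf Step 3. The angular estimate.}
The function $y=Y^\perp/\ve$ satisfies
\[
\ve(\pa_t+v\cdot\na)y-\Delta_my+By=F-\CJ_g(\kappa_u-2\CL q)-(\pa_t+v\cdot\na)(\Gamma\theta).
\]
Call the right side $\tilde F$. It is controlled in $L^2_tL^2_xG^1$ by Step 2. Take the inner product with $y$ in $L^2_xG^2$ and use $\|y\|_{G^2}\le\delta\|y\|_{G^3}+C_\delta\|y\|$. We obtain
\[
\ve\frac d{dt}\|y\|^2_{L^2G^2}+c\|y\|^2_{L^2G^3}\le C\big(\|y\|^2+\|\tilde F\|^2_{L^2G^1}\big).
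\]
The time integral of $\|y\|^2$ is also controlled by Step 2. This completes the case $j=0$.

\smallskip
{\bf Step 4. Higher order estimates.}
We argue by induction on $j$. Differentiating $Y$ directly would produce the singular term $\ve^{-1}(\pa H)PY$. To avoid it, for $|a|=j\ge1$ we use
\[
Y_a=\pa^aY^\perp+\Gamma\pa^a\theta=\pa^aY-Z_a,\qquad Z_a=[\pa^a,\Gamma]\theta .
\]
Then $HY_a=H\pa^aY^\perp$. So $(Y_a,\pa^au)$ solves \eqref{L} with the sources
\begin{align*}
F_a={}&\pa^aF-[\pa^a,v\cdot\na]Y-(\pa_t+v\cdot\na)Z_a-\ve^{-1}[\pa^a,B]Y^\perp\\
&-[\pa^a,\CJ_g](\kappa_u-2\CL q)+2\CJ_g\CL Q[Z_a],\\
F_a'={}&\pa^aF'+\beta\na\cdot\Big(\ve^{-1}[\pa^a,\Sigma_1]Y^\perp+[\pa^a,\CS_g](\kappa_u,\CL q)+\CS_g(0,\CL Q[Z_a])\Big).
\end{align*}
The term $Z_a$ contains at most $j-1$ derivatives of $q$, and the singular terms contain at most $j-1$ derivatives of $Y^\perp$. Using Lemma \ref{lem:sob} for the transport commutator, we get
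\[
|F_a,F_a'|_0^2\le C\big(|F,F'|_j^2+\Ff_{j-1}+\Ef_j\big).
\]
Moreover $Y_a^\perp=\pa^aY^\perp+[\pa^a,P]Y^\perp$ and $Q[Y_a]=\pa^aq-Q[Z_a]$. Hence $\Ef_j$ is equivalent to $\Ef_{j-1}+\sum_{|a|=j}\Ef_0(Y_a,\pa^au)$, uniformly in $\ve$, and the same holds for $\Ff_j$. The case $j=0$ thus gives
\[
X_j(U;t)^2\le C\Big(\Ef_j(0)+X_{j-1}(U;t)^2+\int_0^t\big(|F,F'|_j^2+\Ef_j\big)d\tau\Big).
\]
The induction hypothesis and Gronwall's inequality finish the proof.
\end{proof}

\section{Rigorous derivation from the kinetic theory to its closures}

\subsection{The system for the remainder}
Let $w$ be a smooth divergence free field, and put $M^0=\Pi g$ and $Q^0=Q[g]$. We first work in setting (A). Let $r^0(t,x)\in\CP_N\cap G^3$ be smooth in $(t,x)$, with mean zero and $\theta(r^0)=0$. Define the residuals
\begin{align*}
\rho={}&(\pa_t+w\cdot\na)M^0+KHr^0+\CJ_g(\kappa_w-2\CL Q^0),\\
\rho'={}&\pa_tw+w\cdot\na w+\na p^0-\nu\Delta w\\
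&-\beta\na\cdot\big(\Sigma_1r^0+\CS_g(\kappa_w,\CL Q^0)\big)-\beta\na Q^0:\CL Q^0 .
\end{align*}

For small $\theta\perp n$ we parametrize the equilibria near $g$ by
\[
n(\theta)=bn+\theta/b,\qquad b=\Big(\tfrac12+\tfrac12\sqrt{1-4|\theta|^2}\Big)^{1/2}.
\]
Then $|n(\theta)|=1$ and $(I-nn)Q[f_{n(\theta)}]n=S\theta$. So
\[
\mathsf s(\theta)=\Pi f_{n(\theta)}-M^0-\Gamma\theta
\]
vanishes to second order at $\theta=0$ and is annihilated by $P$. We look for a solution of \eqref{mom} in the form
\begin{equation}\label{ans}
M=M^0+Y+Z,\qquad Z=\ve r^0+\mathsf s(\theta),\qquad\theta=\theta(Y),\qquad v=w+u .
\end{equation}
This is a change of variables near $M^0$, because $\theta(Y)=\theta(M-M^0)$. Its purpose is the identity
\[
M=\Pi f_{n(\theta)}+\ve r,\qquad r=r^0+Y^\perp/\ve .
\]
Since $\CA$ and $\Sigma$ vanish at $\Pi f_{n(\theta)}$, we obtain from \eqref{lin}
\[
\ve^{-1}\CA(M)=KHr+\CA_*r,\qquad\ve^{-1}\Sigma(M)=\Sigma_1r+\Sigma_*r .
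\]
Here
\[
\CA_*=\int_0^1\CA'(\Pi f_{n(\theta)}+\tau\ve r)\,d\tau-\CA'(M^0),
\]
and $\Sigma_*$ is defined in the same way. Both are smooth functions of $z=(\theta,\ve r)$ which vanish at $z=0$. The term $\Delta_m$ cancels in $\CA_*$, so $\CA_*$ is a bounded operator from $G^2$ to $G^1$.

Consequently \eqref{mom} is equivalent to \eqref{L} with $v=w+u$ and
\begin{align*}
F={}&-\rho-u\cdot\na M^0-(\pa_t+v\cdot\na)Z-\CA_*r\\
&-\CJ_{f-g}(\kappa_v-2\CL Q)+2\CJ_g\CL Q[Z],\\
F'={}&-\rho'-v\cdot\na v+w\cdot\na w+\beta(\na Q:\CL Q-\na Q^0:\CL Q^0)\\
&+\beta\na\cdot\big(\Sigma_*r+\CS_{f-g}(\kappa_v,\CL Q)+\CS_g(0,\CL Q[Z])\big).
\end{align*}

In setting (B) we take $Z=0$ and $z=Y$, and we let $\rho,\rho'$ be the residuals of $(M^0,w)$ in \eqref{mom}. The formulas for $F$ and $F'$ remain valid if $\CA_*r$ and $\Sigma_*r$ are replaced by
\[
\ve^{-1}\big(\CA(M)-\CA(M^0)-KHY\big),\qquad\ve^{-1}\big(\Sigma(M)-\Sigma(M^0)-\Sigma_1Y\big).
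\]
These are smooth functions of $Y\in G^2$, with values in $G^1$ and in matrices, which vanish at $Y=0$.

We put $\ve_*=\ve$ in setting (A) and $\ve_*=0$ in setting (B).

\begin{lemma}\label{lem:nl}
Let $\delta_1$ be small, and suppose that $\ve_*$, $\Ef_s(U)^{1/2}$ and $\Ef_s(\tilde U)^{1/2}$ are at most $\delta_1$. Then
\[
|F(U)+\rho,F'(U)+\rho'|_s\le C\big(\ve_*+\Ef_s(U)^{1/2}+\delta_1\Ff_s(U)^{1/2}\big)
\]
and
\begin{multline*}
|F(U)-F(\tilde U),F'(U)-F'(\tilde U)|_{s-1}\le C\delta_1\Ff_{s-1}(U-\tilde U)^{1/2}\\
+C\big(1+\Ff_s(U)+\Ff_s(\tilde U)\big)^{1/2}\Ef_{s-1}(U-\tilde U)^{1/2},
\end{multline*}
with $C$ independent of $\delta_1$.
\end{lemma}

\begin{proof}
We have $\|z\|_{H^s}\le C(\ve_*+\Ef_s^{1/2})$, and $\|z-\tilde z\|_{H^{s-1}}\le C\Ef_{s-1}(U-\tilde U)^{1/2}$. By Lemmas \ref{lem:clos} and \ref{lem:sob}, the functions $\CA_*$, $\Sigma_*$ and $f-g$ obey the same two bounds. They multiply $r$, $\kappa_v$ or $\CL Q$. These factors are bounded in $H^s$ by $C(1+\Ff_s^{1/2})$, and their differences are bounded in $H^{s-1}$ by $C\Ff_{s-1}(U-\tilde U)^{1/2}$. Since $s-1\ge2$, the product rule gives both estimates for these terms. The two substitutes in setting (B) are estimated like $f-g$.

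In the terms containing $\mathsf s(\theta)$, the derivatives $\pa_t\theta$ and $\na^2\theta$ occur only with the factor $\mathsf s'(\theta)=O(|\theta|)$. They are therefore of the type just treated. The other derivatives of $\theta$ have order at most one and are controlled by $\Ef$. The terms containing $\ve r^0$ are $O(\ve)$.

There remain $u\cdot\na M^0$ and the first line of $F'$. For $j=s$ and $j=s-1$, they require only $u$ and $\na(Q-Q^0)$ in $H^j$, which $\Ef_j$ controls.
\end{proof}

\subsection{The iteration scheme}

\begin{proposition}\label{prop:fix}
There are $\delta_0,\delta_1,C>0$, independent of $N$ and, in setting {\rm(A)}, of $\ve$, with the following properties. Suppose that
\[
\delta:=\ve_*+\Ef_s(0)^{1/2}+\Big(\int_0^T|\rho,\rho'|_s^2\,dt\Big)^{1/2}\le\delta_0 .
\]
Then \eqref{mom} has a unique solution \eqref{ans} on $[0,T]$ with the given initial value, and $X_s(U;T)\le C\delta$.

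Suppose in addition that $\tilde U$ has the same initial value, satisfies $X_s(\tilde U;T)\le\delta_1$, and solves \eqref{mom} with extra source terms $F_1,F_1'$. Then
\begin{equation}\label{stab}
X_{s-1}(U-\tilde U;T)^2\le C\int_0^T|F_1,F_1'|_{s-1}^2\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Given $U$ with $X_s(U;T)\le\delta_1$, let $\CT U$ be the solution of \eqref{L} with $v=w+u$, with the sources $F(U),F'(U)$, and with the prescribed initial value. Proposition \ref{prop:lin} and Lemma \ref{lem:nl} give
\begin{equation}\label{it1}
X_s(\CT U;t)^2\le C_1\Big(\delta^2+\int_0^tX_s(U;\tau)^2d\tau+\delta_1^2X_s(U;t)^2\Big).
\end{equation}
Next suppose that $U$, $\tilde U$ and $\CT\tilde U$ are all bounded by $\delta_1$ in $X_s$. The equation for $\CT U-\CT\tilde U$ contains one more source, namely $-(u-\tilde u)\cdot\na$ applied to the first component of $\CT\tilde U$. Its norm in $H^{s-1}G^1$ is at most $C\|u-\tilde u\|_{H^{s-1}}$. Writing $x(t)=X_{s-1}(U-\tilde U;t)^2$, we obtain
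\begin{equation}\label{it2}
X_{s-1}(\CT U-\CT\tilde U;t)^2\le C_1\Big(\int_0^tx(\tau)\,d\tau+\delta_1^2x(t)\Big).
\end{equation}

Choose $\delta_1$ with $C_1\delta_1^2\le\frac14$, and put $k=4C_1$. Choose $\delta_0\le\delta_1$ with $2C_1\delta_0^2e^{kT}<\delta_1^2$. By \eqref{it1}, the set
\[
\big\{U:\ X_s(U;t)^2\le2C_1\delta^2e^{kt}\ \text{ for all }t\le T\big\}
\]
is invariant under $\CT$. By weak lower semicontinuity it is complete for the norm $\sup_te^{-kt/2}X_{s-1}(\cdot\,;t)$. By \eqref{it2}, $\CT$ is a contraction for this norm. Its fixed point is the required solution. The density $f=\Phi(M)$ is positive, since it is uniformly close to $g$.

If $\tilde U$ is as in the statement, the argument for \eqref{it2} gives
\[
x(t)\le C_1\int_0^tx\,d\tau+\tfrac14x(t)+C\int_0^T|F_1,F_1'|_{s-1}^2\,d\tau ,
\]
and \eqref{stab} follows from Gronwall's inequality. In particular, any other solution coincides with $U$ as long as its $X_s$ norm stays below $\delta_1$. Since $X_s(U;T)<\delta_1$, uniqueness follows by continuity in time.
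\end{proof}

\begin{remark}
In setting {\rm(B)}, let $(g,w)$ be independent of time and equal to given smooth initial data. Then $\delta\le C\sqrt T$. So every closure, including the kinetic system, is locally well posed.
\end{remark}

\subsection{Proof of Theorem \ref{thm1}}
We use setting (B) with $w=v$ and
\[
g=e^{\Pi\ln f}\Big/\int e^{\Pi\ln f}\,dm .
\]
Since $\Pi$ is a contraction on every $H^k(\BS)$, all derivatives of $\ln g$ are bounded uniformly in $N$. Moreover
\[
\|g-f\|_{C^{s+2}([0,T]\times\T;H^3(\BS))}\le Ce_N .
\]
As $(f,v)$ solves the kinetic system, $|\rho,\rho'|_s\le Ce_N$. The initial remainder is $(\Pi(f-g)(0),0)$, so $\delta\le Ce_N$. Since $e_N\to0$, Proposition \ref{prop:fix} applies for large $N$ and gives $X_s(U;T)\le Ce_N$. The bound for $d$ follows from the Lipschitz continuity of $\Phi$.

Now let $f(0)\in C^\infty(\T;G^2_\sigma)$. We have
\[
\pa_tf+v\cdot\na f-\ve^{-1}\Delta_mf=-\dv(fV_A),
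\]
where $A=\kappa_v-2\CL Q+2\alpha Q/\ve$ is smooth. The operator on the right has order one and changes the degree by at most two. So the energy estimate in $H^jG^2_\sigma$ holds with the weight $e^{\sigma\ell}$ replaced by $\min(e^{\sigma\ell},R)$, uniformly in $R$. Letting $R\to\infty$ and then using the equation, we see that every derivative of $f$ in $(t,x)$ is bounded in $G^2_{\sigma/2}$.

Exponential decay of the spherical harmonic components is equivalent to bounded holomorphic extension to a complex neighbourhood of $\BS$ \cite{See}. Since $f\ge c>0$, the function $\ln f$ and its derivatives in $(t,x)$ extend to a smaller neighbourhood, uniformly in $(t,x)$. Hence $e_N\le Ce^{-cN}$.\qed

\subsection{Existence of the corrector}

\begin{lemma}\label{lem:cor}
Let $(n,w)$ be a smooth solution of \eqref{EL1}--\eqref{EL3} with $\gamma_1=\gamma_1^N$. Then there is a smooth $r^0$ with $\theta(r^0)=0$ for which $\rho=0$ and $\rho'=0$. If $N=\infty$, it is smooth with values in every $G^k_\sigma$.
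\end{lemma}

\begin{proof}
Put $\psi^0=\frac12mm:D_w-\chi_{\mathring n}$. By \eqref{JDW},
\[
(\pa_t+w\cdot\na)M^0+\CJ_g\kappa_w=-K\psi^0 .
\]
So $\rho=0$ provided that
\begin{equation}\label{cor}
Hr^0=\psi^0-mm:\CL Q^0\quad\text{up to a constant.}
\end{equation}
By Lemma \ref{lem:op}$(i)$, this equation is solvable exactly when its right side is orthogonal to $\Gamma\xi$ for all $\xi\perp n$. By \eqref{chi1}, that condition reads
\[
(SD_wn-\gamma_1^N\mathring n+h)\cdot\xi=0,
\]
which is \eqref{EL1}. The solution with $\theta(r^0)=0$ is unique and smooth in $(t,x)$. By \eqref{cor} and \eqref{chi2},
\[
\Sigma_1r^0+\CS_g(\kappa_w,\CL Q^0)=\big\la\big(\tfrac12(mm:D_w)m+\na_m\psi^0\big)\otimes m\big\ra_g=\Theta^L .
\]
Hence $\rho'=0$ by \eqref{EL2}. If $N=\infty$, then \eqref{cor} shows that $r^0/g$ is the sum of $-\chi_{\mathring n}$ and a quadratic polynomial. The last assertion follows from Proposition \ref{prop:gam}.
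\end{proof}

For the data \eqref{data} we have $u(0)=0$, $\theta(0)=\ve\theta(r_{\rm in})$ and
\[
Y(0)=\ve\Pi r_{\rm in}-\ve r^0(0)-\mathsf s(\theta(0)).
\]
Thus $Y(0)=O(\ve)$ in every $H^jG^2$, and
\begin{equation}\label{E0}
\Ef_j(0)\le C_j\ve\qquad\text{for every }j .
\end{equation}

\subsection{Proof of Theorem \ref{thm2}}
We apply Proposition \ref{prop:fix} in setting (A), with $s+1$ in place of $s$. Let $r^0$ be the corrector of Lemma \ref{lem:cor} for $N=\infty$.

\smallskip
{\bf Step 1. The kinetic solution.}
Take $N=\infty$ and $G^k=G^k_\sigma$. By \eqref{E0}, $\delta\le C\sqrt\ve$. So for small $\ve$ there is a solution $U_\infty=(Y_\infty,u_\infty)$ with $X_{s+1}(U_\infty;T)\le C\sqrt\ve$. We write it as $f=f_{n(\theta)}+\ve r$, with velocity $v$ and second moment $Q$. Then
\begin{equation}\label{rb}
\sup_{t\le T}\ve\|r\|_{H^sG^2_\sigma}\le C\ve,\qquad\int_0^T\Big(\|r\|^2_{H^sG^2_\sigma}+\|\kappa_v\|_{H^s}^2+\|\CL Q\|_{H^s}^2\Big)dt\le C .
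\end{equation}

\smallskip
{\bf Step 2. The closures.}
For $N<\infty$ we use the corrector $\Pi r^0$. It is bounded uniformly in $N$, and $\theta(\Pi r^0)=0$. Compare the residuals with the vanishing residuals for $N=\infty$. By \eqref{lin} and the definitions of $\CA$ and $\Sigma$,
\[
\rho=2\alpha\CJ_{d^0}Q^0,\qquad\rho'=2\alpha\beta\na\cdot\la V_{Q^0}\otimes m\ra_{d^0},\qquad d^0=(gT_g^{-1}\Pi-1)r^0 .
\]
The operator $gT_g^{-1}\Pi-1$ is uniformly bounded on $H^{s+1}G^2_0$ and vanishes on $g\CP_N$. Therefore
\[
\|d^0\|_{H^{s+1}G^2_0}\le C\|(1-\Pi)(r^0/g)\|_{H^{s+1}G_0^2}\le Ce^{-\sigma N}.
\]
Thus $\delta\le C(\sqrt\ve+e^{-\sigma N})$. For $\ve\le\ve_0$ and $N\ge N_0$ we obtain a solution $U_N$ on $[0,T]$, together with the stated bound for its distance from $(f_n,w)$.

\smallskip
{\bf Step 3. The consistency error.}
We estimate $d^1=f-\Phi(\Pi f)$. The function $\hat f=e^{\Pi\ln f}$ satisfies $\hat f=\Phi(\Pi\hat f)$, so
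\[
d^1=(f-\hat f)+\big(\Phi(\Pi\hat f)-\Phi(\Pi f)\big).
\]
Both $f$ and $\hat f$ are within $C\sqrt\ve$ of $g$ in $H^sG^2_0$. By Lemmas \ref{lem:clos} and \ref{lem:sob},
\[
\|d^1\|_{H^sG^2_0}\le C\|(1-\Pi)\ln f\|_{H^sG^2_0}.
\]
Now $\ln f_{n(\theta)}$ is a quadratic polynomial, and so
\[
(1-\Pi)\ln f=(1-\Pi)\ln\big(1+\ve r/f_{n(\theta)}\big).
\]
Since $H^sG^2_\sigma$ is an algebra and $\ve r$ is small in it, we conclude that
\begin{equation}\label{cons}
\|d^1\|_{H^sG^2_0}\le C\ve\,e^{-\sigma N}\|r\|_{H^sG^2_\sigma}.
\end{equation}

\smallskip
{\bf Step 4. The completion of the estimate.}
In the variables \eqref{ans} of order $N$, the pair $(\Pi f,v)$ corresponds to $\tilde U=(\Pi Y_\infty,u_\infty)$. It has the same initial value as $U_N$, and $X_{s+1}(\tilde U;T)\le C\sqrt\ve\le\delta_1$. Projecting the kinetic system, we see that $(\Pi f,v)$ solves \eqref{mom} with the extra sources
\[
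F_1=-\CJ_{d^1}\big(\kappa_v-2\CL Q+2\alpha Q/\ve\big),\qquad F_1'=\beta\na\cdot\CS_{d^1}\big(\kappa_v,\CL Q-\alpha Q/\ve\big).
\]
The factor $\ve$ in \eqref{cons} cancels the factor $1/\ve$ in these terms. By \eqref{rb},
\[
\int_0^T|F_1,F_1'|_s^2\,dt\le Ce^{-2\sigma N}.
\]
Now \eqref{stab} gives $X_s(U_N-\tilde U;T)\le Ce^{-\sigma N}$, with $C$ independent of $\ve$ and $N$. By \eqref{ans}, this bounds the differences of the velocities, of the tensors $Q$, and of the moments. Finally,
\[
f^{\ve,N}-f=\Phi(\Pi f^{\ve,N})-\Phi(\Pi f)-d^1 ,
\]
and \eqref{main} follows from Lemma \ref{lem:clos} and \eqref{cons}.\qed

\subsection{Proof of Theorem \ref{thm3}}
Part $(i)$ follows from Lemma \ref{lem:cor}, \eqref{E0} and Proposition \ref{prop:fix}. Part $(ii)$ is contained in Proposition \ref{prop:gam}.

For $(iii)$ take $r_{\rm in}=0$ and consider the pure twist
\[
w=0,\qquad n=(\cos\phi,\sin\phi,0),\qquad\phi=e^{-k_2t/\gamma_1}\sin x_3 .
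\]
Equation \eqref{EL1} reduces to $\gamma_1\pa_t\phi=k_2\pa_3^2\phi$, which holds. The stress $\Theta^L$ depends only on $(t,x_3)$ and its third column is zero, so $\na\cdot\Theta^L=0$. The force $\na Q^0:\CL Q^0$ is the gradient of $-\frac12L_1|\pa_3Q^0|^2$. Thus $(n,0)$ solves \eqref{EL1}--\eqref{EL3} for every $\gamma_1$, with the same initial value. At time $T$, the tensors $Q^0$ for $\gamma_1=\gamma_1^N$ and $\gamma_1=\gamma_1^\infty$ differ in $L^2$ by at least $c(\gamma_1^\infty-\gamma_1^N)$. Applying $(i)$ to both orders proves $(iii)$.\qed

\subsection{Proof of Theorem \ref{thm4}}
Let $N=2$, and write $[A,B]=AB-BA$. The corrected system is \eqref{mom} with $\CL Q$ replaced by $\CL Q+\lambda\mathring Q$ inside $\CJ_f$ and $\CS_f$, and with the added force $-\beta\lambda\na\cdot[\mathring Q,Q]$. We go through the changes in the argument.

\smallskip
{\bf Step 1. The corrector.}
Put $\mathring Q^0=S(n\otimes\mathring n+\mathring n\otimes n)$. The right side of \eqref{cor} gains the term $-\lambda\,mm:\mathring Q^0$. Since $(mm:\mathring Q^0,\Gamma\xi)=2S^2\mathring n\cdot\xi$, the solvability condition is \eqref{EL1} with
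\[
\gamma_1=\gamma_1^2+2\lambda S^2=\gamma_1^\infty .
\]
The limit stress is \eqref{EL3} with $\gamma_1=\gamma_1^2$, minus
\[
\lambda[\mathring Q^0,Q^0]=\lambda S^2(\mathring n\otimes n-n\otimes\mathring n).
\]
This is \eqref{EL3} with $\gamma_1=\gamma_1^\infty$. Hence both residuals vanish for the solution $(n,w)$ of Theorem \ref{thm2}.

\smallskip
{\bf Step 2. The linear estimate.}
Put $\mathring q=\pa_tq+v\cdot\na q-[W_u,Q^0]$. In \eqref{L} we replace $\CL q$ by $\CL q+\lambda\mathring q$ and add the force $-\beta\lambda\na\cdot[\mathring q,Q^0]$. We test with $\Psi_\lambda=\Psi+\lambda\,mm:\mathring q$ and $u/\beta$. The first equation produces the new term
\[
\lambda\|\mathring q\|^2+\lambda([W_u,Q^0],\mathring q).
\]
Its second part is cancelled by the added force, because $[\mathring q,Q^0]:\kappa_u=[W_u,Q^0]:\mathring q$. The dissipation is therefore comparable to $\|\na_m\Psi_\lambda\|^2+\|\mathring q\|^2+\|\na u\|^2$, which controls $\mathfrak d$. So Steps 1--3 in the proof of Proposition \ref{prop:lin} apply, with $\mathring q$ as one more controlled term in Step 3.

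In Step 4 the new terms are
\[
(\pa_t+v\cdot\na)Q[Z_a],\qquad[\pa^a,v\cdot\na]q,
\]
and commutators of $\pa^a$ with smooth coefficients, applied to $\mathring q$ or $\kappa_u$. Their $L^2$ norms are at most $C(\Ff_{j-1}+\Ef_j)^{1/2}$, as before.

For existence, note that $\mathring q$ enters the equation for $q$ through the operator $a\mapsto a-2\lambda Q[\CJ_ga]$. This operator is positive definite on $\mathbb Q$, since $-a:Q[\CJ_ga]=2\la|V_a|^2\ra_g$. Solving for $\mathring q$ gives a parabolic system for $(q,u)$, which is coercive by the computation above. Thus Proposition \ref{prop:lin} holds for the corrected system.

\smallskip
{\bf Step 3. The nonlinear terms.}
The new source terms are of two kinds. The first are products of $\mathring Q$ with $f-g$ or $Q-Q^0$. The second are smooth linear expressions in
\[
\mathring Q-\mathring Q^0-\mathring q=u\cdot\na Q^0+(\pa_t+v\cdot\na)Q[Z]-[W_v,Q-Q^0].
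\]
Since $\|\mathring Q\|_{H^s}\le C(1+\Ff_s^{1/2})$, all of them satisfy the bounds of Lemma \ref{lem:nl}. The dependence of $\mathring q$ on the transport field adds terms of size $C\|u-\tilde u\|_{H^{s-1}}$ to the difference equation, as in \eqref{it2}.

So Proposition \ref{prop:fix} holds, and by \eqref{E0} the corrected system has a solution within $C\sqrt\ve$ of $(f_n,w)$. By Theorem \ref{thm2}, the kinetic solution lies within the same distance of $(f_n,w)$. This proves the theorem.\qed

\section{Appendix}
\subsection{Some basic estimates in Sobolev spaces}

The algebra property in the first lemma is known \cite{CRT}; we include its short proof.

\begin{lemma}\label{lem:alg}
For $k\ge2$ and $\sigma\ge0$, the space $G^k_\sigma$ is an algebra. Multiplication by $m_i$ is bounded on each $G^k_\sigma$, and $\na_m$, $\dv$ are bounded from $G^{k+1}_\sigma$ to $G^k_\sigma$, for all $k\ge0$.
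\end{lemma}

\begin{proof}
For $\ell\le\ell'$, the product $\varphi_\ell\varphi'_{\ell'}$ has degrees in $[\ell'-\ell,\ell'+\ell]$. Its $L^2$ norm is at most $C(1+\ell)^{1/2}\|\varphi_\ell\|\|\varphi'_{\ell'}\|$. For fixed $\ell$, each degree lies in at most $2\ell+1$ of these intervals. Hence
\[
\Big\|\varphi_\ell\sum_{\ell'\ge\ell}\varphi'_{\ell'}\Big\|_{G^k_\sigma}\le C(1+\ell)e^{\sigma\ell}\|\varphi_\ell\|\|\varphi'\|_{G^k_\sigma}.
\]
Since $k>3/2$, we can sum over $\ell$ by the Cauchy--Schwarz inequality. The terms with $\ell>\ell'$ are symmetric.

Multiplication by $m_i$ changes the degree by one. The operators $\na_m$ and $\dv$ are combinations of such multiplications and of the fields $R_i$, which preserve the degree. This gives the remaining assertions.
\end{proof}

The second lemma is standard. It follows from the Leibniz rule and the Sobolev inequalities, applied to the norms of the derivatives. Its constants therefore do not depend on the dimension of the target spaces.

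\begin{lemma}\label{lem:sob}
Let $j\ge2$, and consider functions on $\T$ with values in Banach spaces.

$(i)$ A bounded bilinear map sends $H^j\times H^i$ to $H^i$ for $0\le i\le j$.

$(ii)$ Let $\Theta(x,z)$ be smooth, with bounded derivatives for $z$ in a ball. If $z,\tilde z$ take values in that ball and lie in a bounded subset of $H^j$, then
\[
\|\Theta(\cdot,z)-\Theta(\cdot,\tilde z)\|_{H^j}\le C\|z-\tilde z\|_{H^j}.
\]

$(iii)$ If $s\ge3$ and $1\le|a|\le s$, then $\|[\pa^a,v\cdot\na]Y\|_{L^2}\le C\|v\|_{H^s}\|Y\|_{H^{|a|}}$.
\end{lemma}

\end{document}
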